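\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\supp}{supp}

\title{Cost Preserving Dependent Rounding by Repeated Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rohwedder, Rouhani and Wennmann [ICALP'25] showed that a fractional assignment
in a bipartite graph can be rounded so that degrees are preserved, the cost does
not increase, and linear functions on the edges at a single vertex obey
Chernoff-type bounds. We give a short and elementary proof of their theorem. The
algorithm removes one binary digit at a time. It pushes flow around cycles in
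independent random directions, and reverses all directions at once if the cost
would go up. The analysis consists of Hoeffding's inequality and a telescoping
sum of square roots.

The proof uses neither linear programming nor negative correlation. It also
gives slightly more: it applies to all nonnegative circulations, and the
algorithm does not need to know the linear functions.
\end{abstract}

\section{Introduction}

Many approximation algorithms end by turning a fractional vector $x$ into an
integral vector $X$. If the coordinates are rounded independently, Chernoff
bounds keep every linear function with small coefficients close to its
fractional value, but hard constraints are usually violated. Dependent rounding
aims to keep both. For assignments in bipartite graphs, the scheme of Gandhi,
Khuller, Parthasarathy and Srinivasan~\cite{GKPS} rounds every degree to an
adjacent integer and still has Chernoff bounds on the edges at each vertex.

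That scheme preserves a linear cost only in expectation. This is not enough for
a hard budget, since an outcome that is no more expensive than $x$ can be
exponentially unlikely. Rohwedder, Rouhani and Wennmann removed this
limitation.

\begin{restatable}[\cite{RRW}]{theorem}{Assignment}\label{thm:assign}
Let $G=(A\cup B,E)$ be a bipartite graph, $x\in[0,1]^E$ and $c\in\R^E$. Let
$a_1,\dots,a_k\in[0,1]^E$, where the support of each $a_j$ lies in $\delta(v)$
for some vertex $v$. A randomized polynomial time algorithm finds
$X\in\{0,1\}^E$ that has the following properties with constant probability.
\begin{description}
\item[Cost Preservation.] $c\T X\le c\T x$.
\item[Concentration.]
$|a_j\T X-a_j\T x|\le O\bigl(\max\{\log k,\sqrt{a_j\T x\cdot\log k}\}\bigr)$
for all $j$.
\item[Degree Preservation.]
$X(\delta(v))\in\{\floor{x(\delta(v))},\ceil{x(\delta(v))}\}$ for all $v$.
\end{description}
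\end{restatable}

\noindent
As usual, $\log k$ is read as $1$ when $k=1$.

The proof in~\cite{RRW} first sparsifies $x$ with a linear program, which
requires a description of the edges of the degree polytope. It writes the result
as a convex combination of edge sets, rounds the coefficients, and merges the
sets along a binary tree. The error on each level depends on the current values
of the linear functions, so a further argument must bound the growth of these
values.

The shortest alternative we know builds on later work of Swamy, Traub, Vargas
Koch and Zenklusen~\cite{STVZ}, which generalizes a technique of Linhares and
Swamy~\cite{LS}. One minimizes the cost over the points of the degree polytope
that lie within the permitted error of $x$, and rounds the minimizer
with~\cite{GKPS}. The perturbation argument of~\cite{STVZ} then bounds the cost
whenever the rounding error is small. We have not seen this derivation written
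out. It is brief when its ingredients are quoted, but it needs a linear program
with side constraints for all $a_j$, the negative correlation theorem
of~\cite{GKPS}, and Chernoff bounds for negatively correlated
variables~\cite{PS}. This leads to the question:
\begin{center}
\emph{Can Theorem~\ref{thm:assign} be proved directly from independent coin flips?}
\end{center}

\paragraph*{Our contributions}
We give such a proof. Its only outside ingredient is Hoeffding's inequality for
independent signs. The argument is shortest for circulations, where degrees
need no separate treatment. Call a vector $a\in[0,1]^F$ on the arcs $F$ of a
digraph \emph{local} if all arcs in its support are incident to one vertex.

\begin{restatable}{theorem}{Circulation}\label{thm:circ}
Given a digraph $D=(V,F)$, a circulation $x\in\R_{\ge0}^F$ and $c\in\R^F$, one
can sample in polynomial time an integral circulation $X$ with the following
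properties.
\begin{description}
\item[Cost Preservation.] Always $c\T X\le c\T x$.
\item[Concentration.] For every fixed local $a$ and every $t\ge1$, with
probability at least $1-4\exp(-t)$,
\[
  \bigl|\sqrt{a\T X}-\sqrt{a\T x}\bigr|\le 10\sqrt t .
\]
\item[Flow Preservation.] Always $\floor{x}\le X\le\ceil{x}$.
\end{description}
\end{restatable}

Theorem~\ref{thm:assign} follows by adding one vertex to $G$
(Section~\ref{sec:assign}). Unlike both approaches above, the algorithm never
reads the linear functions, so a single distribution serves all of them.

Two choices keep the analysis short. First, we measure the error in
$\sqrt{a\T x}$ instead of $a\T x$. On this scale the error bound for a step does
not depend on the current solution, so no growth estimate is needed. Second,
steps on less significant digits have smaller errors and can afford smaller
failure probabilities. The number of steps then drops out of the bound, so no
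sparsification is needed.

\paragraph*{Other related work for dependent rounding}
Each operation in our algorithm has appeared before; our contribution is their
combination and its analysis. Rounding digit by digit goes back to Beck and
Spencer~\cite{BS} and to Lov\'asz, Spencer and Vesztergombi~\cite{LSV}.
Cohen~\cite{Cohen} rounds flows in this way, using an Euler partition of the odd
arcs. Giving each cycle its cheaper direction preserves the cost (see
also~\cite{KP}), but does not give concentration. The closest algorithm to ours
is due to Doerr~\cite{Doerr}, who rounds bipartite assignments digit by digit
with independent random choices. It has concentration, but preserves the cost
only in expectation.

We add to this an idea from~\cite{RRW}: on each level, form a random outcome
together with its opposite and keep the cheaper one. The geometric decay of the
errors and the standard encoding of degrees by a circulation are also used
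there. Taking square roots is the classical way to stabilize the variance of a
count, and it appears in Okamoto's binomial tail bounds~\cite{Okamoto}. Finally,
Blauth and Zenklusen~\cite{BZ} recently gave a general framework for cost
preserving rounding, aimed at one-sided multiplicative error bounds.

\paragraph*{Notation}
We write $\delta(v)$ for the set of edges at $v$ and $x(S)=\sum_{e\in S}x_e$.
Floors, ceilings and inequalities of vectors are taken coordinatewise. Inputs to
algorithms are rational. The digraph $D=(V,F)$ has no loops and $m\ge1$ arcs. A
\emph{circulation} is a vector in $\R^F$ whose inflow equals its outflow at
every vertex. A \emph{cycle} $C$ is a simple cycle of the underlying undirected
multigraph, together with a direction of traversal. The vector $\chi_C$ is $+1$
on the arcs that $C$ traverses forward, $-1$ on those it traverses backward, and
$0$ elsewhere. It is a circulation.

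\section{Budgeted Rounding of Circulations}\label{sec:circ}

In this section we prove our main statement.

\Circulation*

The plan is to scale $x$ up by a power of two, round it to an integral
circulation, and halve the result until we are back at the original scale. We
state one lemma for each of the two operations and prove them in
Section~\ref{sec:proofs}. The first is the textbook integrality property of
circulations.

\begin{restatable}{lemma}{Integrality}\label{lem:int}
Given a circulation $f$, one can compute in polynomial time an integral
circulation $g$ with $\floor f\le g\le\ceil f$ and $c\T g\le c\T f$.
\end{restatable}

This rounding may err by almost $1$ on every arc, which is harmless once $x$ has
been scaled by at least $m$. All randomness is in the second lemma.

\begin{restatable}{lemma}{Halving}\label{lem:half}
Given an integral circulation $g\ge0$, one can sample in polynomial time an
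integral circulation $h$ with $\floor{g/2}\le h\le\ceil{g/2}$ and
$c\T h\le c\T g/2$ such that, for every fixed local $a$ and every $s>0$,
\[
  \Pr\Bigl[\,\bigl|\sqrt{2a\T h}-\sqrt{a\T g}\bigr|>2\sqrt s\,\Bigr]\le 2\exp(-s).
\]
\end{restatable}

\begin{proof}[Proof of Theorem~\ref{thm:circ}]
Let $\ell=\ceil{\log_2 m}$. Apply Lemma~\ref{lem:int} to $2^\ell x$ to get
$g_\ell$. For $i=\ell,\dots,1$, apply Lemma~\ref{lem:half} to $g_i$ to get
$g_{i-1}$. Output $X=g_0$, and write $y_i=g_i/2^i$.

A number between two integers stays between them when it is rounded up or down.
By induction, $2^i\floor x\le g_i\le 2^i\ceil x$ for all $i$. Hence every $g_i$
is nonnegative, and $\floor x\le X\le\ceil x$. The lemmas also give
$c\T X=c\T y_0\le\dots\le c\T y_\ell\le c\T x$.

Fix a local $a$ and $t\ge1$. We have $|a\T y_\ell-a\T x|\le m/2^\ell\le1$, and
therefore $|\sqrt{a\T y_\ell}-\sqrt{a\T x}|\le1$. For $i\ge1$, condition on
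$g_i$ and use Lemma~\ref{lem:half} with $s=it$. Except with probability
$2\exp(-it)$,
\[
  \bigl|\sqrt{a\T y_{i-1}}-\sqrt{a\T y_i}\bigr|
  =2^{-i/2}\bigl|\sqrt{2a\T g_{i-1}}-\sqrt{a\T g_i}\bigr|
  \le 2\sqrt{it/2^i}.
\]
The failure probabilities sum to at most $4\exp(-t)$. If no step fails, the
triangle inequality yields
\[
  \bigl|\sqrt{a\T X}-\sqrt{a\T x}\bigr|
  \le 1+2\sqrt t\sum_{i\ge1}\sqrt{i/2^i}\le 10\sqrt t .
\]
For the constant, $\sqrt i\le1+i/4$ bounds the series by $2+\frac74\sqrt2<4.5$.
\end{proof}

\subsection{Deferred Proofs}\label{sec:proofs}

We begin with the usual cycle canceling argument; see, e.g.,~\cite{KP}.

\Integrality*

\begin{proof}
Start with $g=f$. By flow conservation, no vertex is incident to exactly one
non-integral arc. So as long as such arcs exist, they contain a cycle $C$.
Direct it so that $c\T\chi_C\le0$, and add $\lambda\chi_C$ to $g$ for the least
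$\lambda>0$ that makes an arc of $C$ integral. The cost does not increase, no
value passes an integer, and integral arcs are not changed. Thus we finish after
at most $m$ steps. Any common denominator of $f$ remains a common denominator of
$g$, so all numbers have polynomial size.
\end{proof}

For the halving step we use Hoeffding's inequality~\cite{Hoeffding}: if
$\varepsilon_1,\dots,\varepsilon_p$ are independent uniform signs,
$w_1,\dots,w_p\in\R$ and $s>0$, then
\begin{equation}\label{eq:hoeffding}
  \Pr\Bigl[\,\bigl|\textstyle\sum_q\varepsilon_q w_q\bigr|
  >\sqrt{2s\sum_q w_q^2}\,\Bigr]\le2\exp(-s).
\end{equation}

\Halving*

\begin{proof}
By flow conservation, every vertex is incident to an even number of arcs $e$
with $g_e$ odd. Repeatedly removing a cycle therefore partitions these arcs into
cycles $C_1,\dots,C_p$. Draw independent uniform signs $\varepsilon_q$, put
$\sigma=\sum_q\varepsilon_q\chi_{C_q}$, and let
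\[
  h=\text{the cheaper of }\ \frac{g+\sigma}2\ \text{ and }\ \frac{g-\sigma}2 .
\]
The circulation $\sigma$ is $\pm1$ on odd arcs and $0$ on even arcs. So both
candidates are integral circulations between $\floor{g/2}$ and $\ceil{g/2}$.
Their average is $g/2$, which gives $c\T h\le c\T g/2$.

Let $a$ be local. If $a\T g=0$, then $a\T h=0$ and we are done, so assume
$a\T g>0$. We have $a\T\sigma=\sum_q\varepsilon_q w_q$ with
$w_q=a\T\chi_{C_q}$. A simple cycle has at most two arcs at any vertex, hence at
most two arcs in $\supp(a)$. Since $a_e\le1\le g_e$ on odd arcs,
\[
  \sum_q w_q^2\le 2\sum_q\sum_{e\in C_q}a_e^2\le 2a\T g .
\]
By~\eqref{eq:hoeffding}, $|a\T\sigma|\le2\sqrt{s\cdot a\T g}$ except with
probability $2\exp(-s)$. On this event, whichever candidate was chosen,
\[
  \bigl|\sqrt{2a\T h}-\sqrt{a\T g}\bigr|
  =\frac{|a\T\sigma|}{\sqrt{2a\T h}+\sqrt{a\T g}}\le2\sqrt s .\qedhere
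\]
\end{proof}

\section{Application to Bipartite Assignments}\label{sec:assign}

It remains to express an assignment as a circulation.

\Assignment*

\begin{proof}
Direct the edges of $G$ from $A$ to $B$. Add a vertex $r$, an arc $e_v=(r,v)$
for each $v\in A$, and an arc $e_v=(v,r)$ for each $v\in B$. Setting
$x_{e_v}=x(\delta(v))$ extends $x$ to a nonnegative circulation. Extend $c$ and
all $a_j$ by zeros, and let $X$ be given by Theorem~\ref{thm:circ}.

The cost is preserved. Conservation at $v$ gives $X_{e_v}=X(\delta(v))$. Hence
$\floor x\le X\le\ceil x$ says that $X$ is $0/1$-valued on $E$ and preserves all
degrees. Each $a_j$ is local. For $t=\ln(8k)$, a union bound shows that with
probability at least $1/2$, every $j$ satisfies
$d_j:=|\sqrt{a_j\T X}-\sqrt{a_j\T x}|\le10\sqrt t$. In that case
\[
  |a_j\T X-a_j\T x|\le d_j\Bigl(d_j+2\sqrt{a_j\T x}\Bigr)
  \le 100\,t+20\sqrt{a_j\T x\cdot t}.\qedhere
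\]
\end{proof}

The $O(\log n)$-approximation of~\cite{RRW} for the Budgeted Santa Claus Problem
uses Theorem~\ref{thm:assign} only through its statement, so the algorithm above
can be substituted there.

\section{Conclusion}

Cost preservation and concentration are compatible because the error of a
halving step is a sum of independent signs, and reversing all signs negates the
change in cost while keeping the size of every error. The resulting algorithm is
also fast. Each halving takes linear time, and the rounding of
Lemma~\ref{lem:int} can be done with $O(m\log m)$ operations~\cite{KP}. Ignoring
isolated vertices, the total is $O(m\log m)$ arithmetic operations, regardless
of the number of linear functions.

Rohwedder, Rouhani and Wennmann also ask about cost preserving rounding of
matroid bases. Our proof relies on cycles that can be reversed independently,
and does not cover that setting. It would be interesting to know whether it,
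too, admits an algorithm that never reads the linear functions.

\end{document}
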